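\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A short proof of the regularization of point vortices]
{A short proof of the regularization of point vortices for the planar Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Liu and Wei proved that every stable critical point of the
Kirchhoff--Routh function is the limit of stationary classical Euler flows
whose vorticity is supported in discs of radius $O(\ep)$. We give a short,
self-contained proof of this theorem and of the existence theorem behind it,
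which concerns the problem
\[
-\ep^2\Delta u=\sum_{i=1}^m\chi_{\Om_i}
\Bigl(u-q-\frac{\kappa_i}{2\pi}\ln\frac1\ep\Bigr)_+^p\ \text{ in }\Om,
\qquad u=0\ \text{ on }\partial\Om .
\]
Written as an integral equation for the rescaled vortex cores, the problem is
a regular perturbation in the two parameters $\ep$ and $1/|\ln\ep|$. One
application of the implicit function theorem and two exact identities take
the place of the approximate solutions, the uniform linear estimates and the
energy expansions.
\end{abstract}

\maketitle

\section{Introduction and main results}

A stationary ideal fluid in a bounded domain $\Om\subset\R^2$, with velocity
$\mathbf v$ and pressure $P$, obeys the Euler equations
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
Write $(a_1,a_2)^\bot=(a_2,-a_1)$. If $\mathbf v=(\nabla\psi)^\bot$, then the
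vorticity $\omega=\partial_1v_2-\partial_2v_1$ equals $-\Delta\psi$, and the
outward boundary flux $v_n$ is the derivative of $\psi|_{\partial\Om}$ with
respect to counterclockwise arc length. When $\Om$ is smooth and simply
connected, an integrable $v_n$ of mean zero has a continuous primitive on
$\partial\Om$. The harmonic extension $\psi_0$ of this primitive is the stream
function of the irrotational flow with flux $v_n$.

Let $G(x,x')=\frac1{2\pi}\ln\frac1{|x-x'|}+H(x,x')$ be the Dirichlet Green
function of $-\Delta$ in $\Om$. Point vortices of strengths
$\kappa_1,\dots,\kappa_m$ at distinct points $z_1,\dots,z_m$ are in equilibrium
when $Z=(z_1,\dots,z_m)$ is a critical point of the Kirchhoff--Routh function
\cite{Lin}
\begin{equation}\label{KR}
\W(Z)=\frac12\sum_{i\ne j}\kappa_i\kappa_jG(z_i,z_j)
+\frac12\sum_{i}\kappa_i^2H(z_i,z_i)+\sum_{i}\kappa_i\psi_0(z_i).
\end{equation}
A critical point $Z^*$ is called \emph{stable}, or $C^1$-stable, if for every
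small closed ball $D$ centred at $Z^*$, every function close enough to $\W$ in
$C^1(D)$ has a critical point in $D$. Non-degenerate critical points, isolated
critical points of nonzero degree and strict local extrema are all stable.

To regularize an equilibrium is to approximate it by genuine solutions of
\eqref{euler}. Variational methods do this at extrema of $\W$. They work either
with the vorticity, as in Turkington \cite{T} and Cao, Wang and Zhan \cite{CWZ},
or with the stream function, as in Smets and Van Schaftingen \cite{SV}.
Perturbation of the boundaries of the vortex cores does it at non-degenerate
critical points; see Wan \cite{Wan} for patches, and Long, Wang and Zeng
\cite{LWZ}, who use conformal maps, for patches and Lipschitz vorticities.
General stable critical points were treated by Cao, Liu and Wei
\cite{CLW,CLW2}, through a Lyapunov--Schmidt reduction modelled on
\cite{CPY,DY}. Our purpose is to give a simple proof of their main result
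\cite[Theorem~1.1]{CLW}.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be a smooth, bounded, simply connected domain, and let
$v_n\in L^s(\partial\Om)$, $s>1$, have mean zero. Let
$\kappa_1,\dots,\kappa_m>0$, and let $Z^*=(x_1^*,\dots,x_m^*)$ be a stable
critical point of $\W$. Then there are $R,\ep_0>0$ such that, for
$0<\ep<\ep_0$, \eqref{euler} has a classical solution $(\mathbf v_\ep,P_\ep)$
with boundary flux $v_n$ whose vorticity satisfies
\[
\operatorname{supp}\omega_\ep\subset\bigcup_{i=1}^mB(x_{i,\ep},R\ep)
\]
for some points $x_{i,\ep}\in\Om$. As $\ep\to0$,
\[
x_{i,\ep}\to x_i^*,\qquad \int_{B(x_{i,\ep},R\ep)}\omega_\ep\to\kappa_i,
\qquad\text{and hence}\quad\int_\Om\omega_\ep\to\sum_{i=1}^m\kappa_i .
\]
\end{theorem}

As in \cite{CLW}, the flows come from the elliptic problem
\begin{equation}\label{P}
\begin{cases}
-\ep^2\Delta u=\sum_{i=1}^m\chi_{\Om_i}
\bigl(u-q-\frac{\kappa_i}{2\pi}\ln\frac1\ep\bigr)_+^p&\text{in }\Om,\\
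u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
so we also recover \cite[Theorem~1.4]{CLW}.

\begin{theorem}\label{ell}
Let $\Om\subset\R^2$ be a bounded domain, $p>1$, $q\in C^1(\Om)$ and
$\kappa_1,\dots,\kappa_m>0$. Let $Z^*=(x_1^*,\dots,x_m^*)$ be a stable critical
point of \eqref{KR} with $\psi_0=-q$. Let $\Om_i\ni x_i^*$ be disjoint open
subsets of $\Om$ on which $q$ is bounded below. Then there are $R,\ep_0>0$ such
that, for $0<\ep<\ep_0$, \eqref{P} has a solution
$u_\ep\in C^2(\Om)\cap H_0^1(\Om)$ with
\[
\Bigl\{x\in\Om_i:\ u_\ep-q>\frac{\kappa_i}{2\pi}\ln\frac1\ep\Bigr\}
\subset\subset B(x_{i,\ep},R\ep)\subset\subset\Om_i .
\]
Moreover, $x_{i,\ep}\to x_i^*$ and $\int_{\Om_i}(-\Delta u_\ep)\to\kappa_i$ as
$\ep\to0$.
\end{theorem}

\begin{remark}
Stability is not defined in \cite{CLW}; the definition above is the property
used in the proof there. The lower bound on $q$ is automatic when
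$\Om_i\subset\subset\Om$, as in \cite{CLW}. That paper also contains a separate
result on domains with nontrivial homology, which we do not discuss.
\end{remark}

The proof in \cite{CLW} works on all of $\Om$, where \eqref{P} is singular as
$\ep\to0$. It builds approximate solutions whose radii and heights solve a
nonlinear system, inverts an $\ep$-dependent linear operator by a blow-up
argument, estimates a contraction, and expands the reduced energy and its
gradient. We too reduce to finite dimensions, but none of these steps is needed.
We solve only for the rescaled cores, on one fixed disc. There the divergent
factor $|\ln\ep|$ multiplies nothing but the mass of the core. After dividing
one scalar equation per core by it, we have a system that is $C^1$ in
$(\ep,\tau)$ near $(0,0)$, where $\tau=2\pi/|\ln\ep|$. It is therefore enough to
invert a single operator, at $\ep=\tau=0$, where the cores decouple. The reduced
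energy is then jointly $C^1$ in $(Z,\ep,\tau)$, and it converges to $\W$, up to a
constant, by continuity. Only textbook results are quoted. In particular we prove
the non-degeneracy of the limit profile, which \cite{CLW} takes from Dancer and
Yan \cite{DY}.

The ingredients have precedents. Applying the implicit function theorem to an
integral equation on a fixed ball that contains the free boundary is the
approach of Jang and Makino \cite{JM} to rotating stars; Strauss and Wu
\cite{SW} include a mass constraint and its multiplier. Rescaling the cores so
that the implicit function theorem applies at $\ep=0$ is familiar for vortex
patches \cite{HM,LWZ}. Our energy is a rescaled form of the functional of the
vorticity method \cite{BB,CWZ}, and the vanishing of the self-induced force is
the usual starting point in justifying the point vortex model \cite{MP}. What we
add is the formulation \eqref{S} and the identities of Lemma~\ref{id}, which let
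these ideas reach problem \eqref{P} and all stable critical points.

Section~2 deals with the limit profile and Section~3 with the reduction. The
theorems are proved in Section~4.

\section{The limit profile}

For a bounded, compactly supported function $\rho$ on $\R^2$, put
\[
N\rho(y)=\frac1{2\pi}\int\ln\frac1{|y-y'|}\,\rho(y')\,dy' .
\]
Recall from \cite[Lemmas 4.1 and 4.2]{GT} that $N\rho\in C^1(\R^2)$, with gradient
given by differentiation under the integral, and that $N\rho\in C^2$ and
$-\Delta N\rho=\rho$ if $\rho$ is H\"older continuous. In particular $N$ is a
compact operator on $C(\overline B)$ for any disc $B$. Since the gradient of the
kernel is odd,
\begin{equation}\label{self}
\int\rho\,\nabla N\rho=0 .
\end{equation}

Fix $p>1$ and $\kappa>0$. The problem $(rU')'=-rU_+^p$, $U(0)=1$, $U'(0)=0$ has a
solution on $[0,\infty)$ by Picard iteration, because $t_+^p$ is Lipschitz on
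$(-\infty,1]$. For $r>0$ the function $rU'$ is negative and nonincreasing. Hence
$U$ decreases to $-\infty$, and $U_+$ has compact support. We regard $U$ also as a
radial function on $\R^2$. The scaling $U\mapsto\lambda^{2/(p-1)}U(\lambda\,\cdot)$
preserves the equation and multiplies $\int_{\R^2}U_+^p$ by $\lambda^{2/(p-1)}$.
After such a scaling,
\begin{equation}\label{U}
\int_{\R^2}U_+^p=\kappa,\qquad U=N(U_+^p)+\text{const}\quad\text{in }\R^2,
\end{equation}
the second identity holding because $U-N(U_+^p)$ is radial and harmonic. We call
$U$ the \emph{profile of mass $\kappa$}. From $rU'=-\int_0^rtU_+^p\,dt$ we get
\begin{equation}\label{Up}
U'<0\ \text{ for }r>0,\qquad \lim_{r\to0}\frac{U'(r)}r<0,\qquad
U'(r)=-\frac{\kappa}{2\pi r}\ \text{ for large }r .
\end{equation}

The next lemma is a version of the non-degeneracy result of \cite{DY}. The proof
is the usual separation of variables.

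\begin{lemma}\label{nd}
Let $V=pU_+^{p-1}$. If $\varphi\in C(\R^2)$, $c\in\R$ and $b\in\R^2$ satisfy
\[
\varphi=N(V\varphi)+c+b\cdot y,\qquad\int V\varphi=0,\qquad\int yV\varphi=0,
\]
then $\varphi=0$, $c=0$ and $b=0$.
\end{lemma}

\begin{proof}
We have $\varphi\in C^1$, so $V\varphi$ is H\"older continuous. Thus
$\varphi\in C^2$ and $-\Delta\varphi=V\varphi$. Also $\varphi=O(|y|)$ at infinity.
It suffices to show that every Fourier coefficient
$g(r)=\int_0^{2\pi}\varphi(r\cos\theta,r\sin\theta)\cos(k\theta-\alpha)\,d\theta$
vanishes, where $k=0,1,2,\dots$ and $\alpha\in\R$. It satisfies
\begin{equation}\label{ode}
(rg')'+rVg=\frac{k^2}{r}\,g,\qquad r>0 .
\end{equation}
By scaling and translation invariance, $g_0=rU'+\frac2{p-1}U$ and $g_1=U'$ solve
\eqref{ode} for $k=0$ and $k=1$ respectively.

Let $k\in\{0,1\}$. The Wronskian $r(g'g_k-gg_k')$ is constant and tends to $0$ as
$r\to0$, so $g$ is a multiple of $g_k$. By hypothesis
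$\int_0^\infty r^{k+1}Vg\,dr=0$. On the other hand, $VU'=(U_+^p)'$ and
$VU=pU_+^p$ give
\[
\int_0^\infty r^2Vg_1\,dr=-\frac\kappa\pi\ne0,\qquad
\int_0^\infty rVg_0\,dr=\frac{\kappa}{\pi(p-1)}\ne0 .
\]
Hence $g=0$.

Let $k\ge2$. Taylor's formula for $\varphi$ gives $g=O(r^2)$ as $r\to0$. For large
$r$, $g$ is a combination of $r^k$ and $r^{-k}$ and is $O(r)$, so $g=O(r^{-2})$.
By \eqref{Up}, $\zeta=g/U'$ tends to $0$ at both ends of $(0,\infty)$. The
equations for $g$ and $U'$ give
\[
\bigl(r(U')^2\zeta'\bigr)'=\frac{k^2-1}{r}\,(U')^2\zeta .
\]
So $\zeta$ has no positive maximum and no negative minimum, and $g=0$.
\end{proof}

\section{The reduction}

We work under the assumptions of Theorem~\ref{ell}. Let $U_i$ be the profile of
mass $\kappa_i$. Fix $R$ with $U_i(R)<0$ for all $i$, and let $B=B(0,R)$. Put
$G_{ii}=H$, and $G_{ij}=G$ for $i\ne j$. Then $G_{ij}$ is smooth near
$(x_i^*,x_j^*)$, $G_{ij}(x,x')=G_{ji}(x',x)$, and
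\begin{equation}\label{W}
\W(Z)=\frac12\sum_{i,j}\kappa_i\kappa_jG_{ij}(z_i,z_j)-\sum_i\kappa_iq(z_i).
\end{equation}

The parameters $(Z,\ep,\tau)$ range over a neighbourhood of $(Z^*,0,0)$ in
$\R^{2m}\times\R\times\R$. For now $\ep$ and $\tau$ are independent and may have
either sign. The unknown is
\[
(w_i,c_i,b_i)_{i=1}^m\in X:=\bigl(C(\overline B)\times\R\times\R^2\bigr)^m .
\]
We always write $\rho_i=(w_i)_+^p$, extended by zero outside $\overline B$, and
\[
h_i(x)=-q(x)+\sum_{j}\int_BG_{ij}(x,z_j+\ep y')\,\rho_j(y')\,dy' .
\]
Consider the system
\begin{equation}\label{S}
\begin{cases}
w_i(y)=N\rho_i(y)+h_i(z_i+\ep y)+c_i+b_i\cdot y,\qquad y\in\overline B,\\[3pt]
\displaystyle\int_B\rho_i=\kappa_i+\tau c_i,\qquad\int_By\,\rho_i=0,
\end{cases}
\qquad i=1,\dots,m .
\end{equation}
Here $\rho_i$ is the rescaled vorticity of the $i$-th core and $z_i$ is the centre
of mass of that core. We shall see in Section~4 that, when $\tau=2\pi/|\ln\ep|$ and
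all $b_i$ vanish, \eqref{S} is problem \eqref{P} written for
$w_i(y)=(u-q)(z_i+\ep y)-\frac{\kappa_i}{2\pi}\ln\frac1\ep$.

\begin{proposition}\label{ift}
For $(Z,\ep,\tau)$ near $(Z^*,0,0)$, system \eqref{S} has a solution in $X$ which is
a $C^1$ function of $(Z,\ep,\tau)$, with $w_i=U_i$ and $b_i=0$ at $(Z^*,0,0)$. It
satisfies $w_i\in C^1(\overline B)$, $w_i<0$ on $\partial B$ and $\int_B\rho_i>0$.
\end{proposition}

\begin{proof}
Moving all terms to the left, write \eqref{S} as $F=0$, where $F$ takes values in
$X$. Since $p>1$, the map $w\mapsto w_+^p$ is $C^1$ on $C(\overline B)$. As $q$ and
$G_{ij}$ are $C^1$, $F$ is $C^1$ jointly in the unknown and the parameters.

At $(Z^*,0,0)$ the term $h_i(z_i+\ep y)$ does not depend on $y$. So, by \eqref{U},
$F$ vanishes for $w_i=U_i$, $b_i=0$ and suitable $c_i$. The derivative of $F$ with
respect to the unknown at this point is the identity plus a compact operator. With
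$V_i=p(U_i)_+^{p-1}$, an element $(\varphi_i,\hat c_i,\hat b_i)_i$ of its kernel
satisfies $\int V_i\varphi_i=0$, $\int yV_i\varphi_i=0$ and
\[
\varphi_i=N(V_i\varphi_i)+\sum_jG_{ij}(x_i^*,x_j^*)\int V_j\varphi_j
+\hat c_i+\hat b_i\cdot y=N(V_i\varphi_i)+\hat c_i+\hat b_i\cdot y .
\]
Since $V_i$ is supported in $B$, this formula extends $\varphi_i$ to $\R^2$, and
Lemma~\ref{nd} shows that the kernel is trivial. By the Fredholm alternative the
derivative is invertible, and the implicit function theorem gives the solution.
The first equation of \eqref{S} shows that $w_i\in C^1(\overline B)$. The two
inequalities hold at $(Z^*,0,0)$, hence nearby.
\end{proof}

\section{Proof of the main results}

It remains to choose $Z$ so that all $b_i$ vanish. Along the solution given by
Proposition~\ref{ift}, define
\[
\begin{split}
K(Z,\ep,\tau)={}&\sum_i\int_B\Bigl(\frac12\rho_iN\rho_i-\frac p{p+1}(w_i)_+^{p+1}
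-q(z_i+\ep y)\rho_i\Bigr)dy+\frac\tau2\sum_ic_i^2\\
&+\frac12\sum_{i,j}\int_B\int_BG_{ij}(z_i+\ep y,z_j+\ep y')\,
\rho_i(y)\rho_j(y')\,dy\,dy' .
\end{split}
\]
This is a $C^1$ function on a neighbourhood of $(Z^*,0,0)$.

\begin{lemma}\label{id}
For $i=1,\dots,m$,
\begin{align}
\nabla_{z_i}K&=\int_B\rho_i(y)\,(\nabla h_i)(z_i+\ep y)\,dy,\label{id1}\\
\ep\,\nabla_{z_i}K&=-b_i\int_B\rho_i .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let a dot denote the derivative with respect to $Z$ in a direction
$(\dot z_1,\dots,\dot z_m)$. The derivative of $\frac p{p+1}(w_i)_+^{p+1}$ is
$w_i\dot\rho_i$. By the symmetry of the kernels,
\[
\dot K=\sum_i\Bigl[\int_B\bigl(N\rho_i+h_i(z_i+\ep y)-w_i\bigr)\dot\rho_i\,dy
+\tau c_i\dot c_i+\dot z_i\cdot\int_B\rho_i\,(\nabla h_i)(z_i+\ep y)\,dy\Bigr].
\]
By \eqref{S}, the first integrand is $-(c_i+b_i\cdot y)\dot\rho_i$, while
$\int\dot\rho_i=\tau\dot c_i$ and $\int y\dot\rho_i=0$. So the first two terms in
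the bracket cancel, which proves \eqref{id1}.

Since $w_i<0$ on $\partial B$, we have
$\int_B\rho_i\nabla w_i=\frac1{p+1}\int_B\nabla\bigl((w_i)_+^{p+1}\bigr)=0$.
Substituting the first equation of \eqref{S} for $w_i$ gives
\[
0=\int_B\rho_i\nabla N\rho_i+\ep\int_B\rho_i\,(\nabla h_i)(z_i+\ep y)\,dy
+b_i\int_B\rho_i .
\]
By \eqref{self} and \eqref{id1}, this is \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ell}]
\emph{Step 1. Choice of $Z$.} When $\ep=\tau=0$ we have $\int\rho_j=\kappa_j$, so
\eqref{id1} and \eqref{W} give
\[
\nabla_{z_i}K(Z,0,0)=\kappa_i\Bigl(-\nabla q(z_i)
+\sum_j\kappa_j(\nabla_xG_{ij})(z_i,z_j)\Bigr)=\nabla_{z_i}\W(Z).
\]
From now on let $\ep>0$ be small and $\tau=2\pi/|\ln\ep|$. Since $K$ is $C^1$,
\[
K(\cdot,\ep,\tau)\to K(\cdot,0,0)=\W+\text{const}\qquad\text{as }\ep\to0,
\]
in the $C^1$ norm on a closed ball centred at $Z^*$. By stability, each smaller
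ball about $Z^*$ contains a critical point of $K(\cdot,\ep,\tau)$ once $\ep$ is
small. Let $Z=Z_\ep$ be a critical point nearest to $Z^*$, and set $x_{i,\ep}=z_i$.
Then $Z_\ep\to Z^*$, so $w_i\to U_i$ uniformly and $\int\rho_i\to\kappa_i$. By
\eqref{id2}, $b_i=0$ for all $i$.

\emph{Step 2. The solution.} For small $\ep$ we have
$B(z_i,R\ep)\subset\subset\Om_i$. Put
\[
\omega_\ep(x)=\frac1{\ep^2}\sum_j\rho_j\Bigl(\frac{x-z_j}\ep\Bigr),\qquad
u_\ep(x)=\int_\Om G(x,x')\,\omega_\ep(x')\,dx' .
\]
Since $\rho_j\in C^1_c(B)$, we have $u_\ep\in C^2(\Om)\cap H_0^1(\Om)$ and
$-\Delta u_\ep=\omega_\ep$. By the choice of $\tau$, the mass equation in \eqref{S}
reads $c_i=\frac1{2\pi}\bigl(\int\rho_i-\kappa_i\bigr)\ln\frac1\ep$. Splitting $G$
into its logarithmic and regular parts in the term $j=i$, we therefore get
\begin{equation}\label{key}
u_\ep(x)-q(x)-\frac{\kappa_i}{2\pi}\ln\frac1\ep=N\rho_i(y)+h_i(x)+c_i
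\qquad\text{for all }x=z_i+\ep y\in\Om_i .
\end{equation}
For $|y|\le R$ the right side is $w_i(y)$. So \eqref{P} and all the other
assertions follow once we know that it is negative for $|y|\ge R$.

\emph{Step 3. The sign outside the core.} The function $h_i+c_i$ is bounded above
on $\Om_i$, uniformly in $\ep$. Indeed, $c_i$ and the masses $\int\rho_j$ converge,
$q$ is bounded below on $\Om_i$, $H\le\frac1{2\pi}\ln\operatorname{diam}\Om$ by the
maximum principle, and for $j\ne i$ the disc $B(z_j,R\ep)$ stays away from $\Om_i$
because it shrinks to $x_j^*\in\Om_j$. Moreover
\[
N\rho_i(y)\le-\frac{\kappa_i}{4\pi}\ln(|y|-R)\qquad\text{for }|y|\ge R+1,
\]
as soon as $\int\rho_i\ge\kappa_i/2$. Hence the right side of \eqref{key} is
negative for $|y|\ge L$, with $L$ independent of $\ep$. On $R\le|y|\le L$ it
converges uniformly to $U_i$, by \eqref{U} and Proposition~\ref{ift}. Since
$U_i\le U_i(R)<0$ there, the proof is complete.
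\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{ell} with any $p>1$, with $q=-\psi_0$, and with small disjoint
discs $\Om_i\subset\subset\Om$ centred at the points $x_i^*$. Put
$\psi=u_\ep+\psi_0$ and
\[
\mathbf v_\ep=(\nabla\psi)^\bot,\qquad
P_\ep=-\frac12|\nabla\psi|^2-\frac1{(p+1)\ep^2}\sum_i\chi_{\Om_i}
\Bigl(\psi-\frac{\kappa_i}{2\pi}\ln\frac1\ep\Bigr)_+^{p+1}.
\]
The $i$-th summand has compact support in $\Om_i$, so $\mathbf v_\ep$ and $P_\ep$
are $C^1$ in $\Om$. The field $\mathbf v_\ep$ is divergence free, and its flux is
$v_n$ because $\psi=\psi_0$ on $\partial\Om$. Its vorticity is
$-\Delta\psi=-\Delta u_\ep=\omega_\ep\in C^1_c(\Om)$, which has the required support
and limits by Theorem~\ref{ell}. Finally, by \eqref{P},
\[
(\mathbf v_\ep\cdot\nabla)\mathbf v_\ep
=\frac12\nabla|\nabla\psi|^2+\omega_\ep\nabla\psi=-\nabla P_\ep .\qedhere
\]
\end{proof}

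\begin{remark}
One may take $\tau=0$ in place of $\tau=2\pi/|\ln\ep|$. Then \eqref{key} holds with
the level $\frac{\kappa_i}{2\pi}\ln\frac1\ep$ lowered by $c_i$. The same proof gives
Theorem~\ref{main} with the circulation of the $i$-th core exactly equal to
$\kappa_i$.
\end{remark}

\end{document}
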